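\documentclass[10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{A tight Ramsey bound for unions of two comparability graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simple colouring argument shows that an $n$-vertex graph which is the union of two perfect graphs has a clique or an independent set of size $n^{1/3}$. Dumitrescu and T\'oth began to study the sharpness of this bound in 2002. Kor\'andi and Tomon proved that it is tight up to a factor of order $(\log n/\log\log n)^{2/3}$, and asked whether this factor can be removed, either for perfect graphs or for comparability graphs. We answer both versions of their question by constructing a union of two cographs on $n$ vertices in which every clique and every independent set has size at most $17n^{1/3}$. This also determines all off-diagonal Ramsey numbers of unions of two cographs up to a constant factor. For unions of three comparability graphs, we lower the best known upper bound from $n^{1/3+o(1)}$ to $n^{3/10+o(1)}$.
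\end{abstract}

\section{Introduction}

A set of vertices of a graph $G$ is \emph{homogeneous} if it is a clique or an independent set, and we write $\hom(G)=\max\{\omega(G),\alpha(G)\}$. The \emph{comparability graph} of a partial order joins two elements whenever they are comparable. We say that $G$ is the \emph{union} of graphs $G_1,\dots,G_r$ if they all have vertex set $V(G)$ and $E(G)=E(G_1)\cup\dots\cup E(G_r)$.

Suppose that $G$ is the union of $r$ perfect graphs, for instance of $r$ comparability graphs. Each of them can be properly coloured with $\omega(G)$ colours, and the product of these colourings is a proper colouring of $G$. Hence
\begin{equation}\label{eq:product}
|G|\le \omega(G)^r\,\alpha(G),
\end{equation}
and in particular $\hom(G)\ge |G|^{1/(r+1)}$. This inequality is a standard source of Ramsey-type theorems in geometry. Larman, Matou\v{s}ek, Pach and T\"or\H{o}csik \cite{LMPT} used it with $r=4$ to find $n^{1/5}$ pairwise disjoint or pairwise intersecting members among any $n$ convex sets in the plane, and with $r=2$ to find $n^{1/3}$ such members among $n$ half-lines.

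Motivated by these applications, Dumitrescu and T\'oth \cite{DT} introduced the function $f_r(n)$, the minimum of $\hom(G)$ over all $n$-vertex unions of $r$ comparability graphs. They showed that
\[
n^{1/(r+1)}\le f_r(n)\le O_r\big(n^{(1+\log r)/r}\big).
\]
Since $f_1(n)=\lceil\sqrt n\,\rceil$, the first interesting case is $r=2$. Here they obtained an upper bound with exponent $0.4118$, which Szab\'o lowered to $0.3878$ (see \cite{DT,KT}). Kor\'andi and Tomon \cite{KT} then found the correct exponent by proving
\[
f_2(n)=O\left(n^{1/3}\Big(\frac{\log n}{\log\log n}\Big)^{2/3}\right).
\]
For the related question about the chromatic number of such unions, see \cite{CCCDKO}. The order of magnitude of $f_2(n)$ was left open in \cite{KT}, in the following form.

\begin{prob}[Kor\'andi and Tomon]\label{prob:KT}
Can an $n$-vertex union $G$ of two perfect graphs, or of two comparability graphs, satisfy $\hom(G)=O(n^{1/3})$?
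\end{prob}

We show that it can, even if the two graphs come from a much smaller class. A \emph{cograph} is a graph that can be built from single vertices by taking disjoint unions and complete joins. Every cograph is a comparability graph.

\begin{thm}\label{thm:main}
For every $n$ there is an $n$-vertex union $G$ of two cographs with $\hom(G)\le 17n^{1/3}$. In particular,
\[
n^{1/3}\le f_2(n)\le 17n^{1/3}.
\]
\end{thm}

The two comparability graphs in \cite{KT} are edge-disjoint. We can ensure this as well by passing to the complement of our graph, see Lemma~\ref{lem:complement}.

The logarithmic factor in \cite{KT} cannot be removed by a better analysis, because Kor\'andi and Tomon prove that their graph does have cliques of that size. Its vertices lie in the cells of a grid with about $n^{1/3}$ rows and columns, and a maximal clique is described by choosing one of about $n^{1/3}$ labels for every row and every column. This leaves $\Theta(\log n)$ bits of freedom per row, which is enough to select an unusually large clique. Simply using fewer labels does not help, since then a typical choice already gives a large clique.

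We keep the number of labels, but arrange the rows in binary trees and make nearby rows share most digits of their labels. The same is done for the columns. Only a constant number of bits per row or column then remain free. The new constraints could create large homogeneous sets of the opposite kind. We prevent this by letting the randomness follow the same tree structure.

The construction also gives the whole Ramsey function for unions of two cographs.

\begin{thm}\label{thm:off}
For all integers $s,t\ge1$, the largest order of a union $G$ of two cographs with $\omega(G)\le s$ and $\alpha(G)\le t$ is $\Theta(st\min\{s,t\})$. If $s\le t$, the same is true for unions of two comparability graphs and for unions of two perfect graphs.
\end{thm}

For three or more comparability graphs we do not determine the exponent, but we obtain the following upper bound.

\begin{thm}\label{thm:more}
For every fixed $r\ge3$ we have $f_r(n)=O\big(n^{r/(4r-2)}\log n\big)$. In particular, $f_3(n)\le n^{3/10+o(1)}$.
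\end{thm}

For every $3\le r\le 21$ this improves by a power of $n$ on both the bound of Dumitrescu and T\'oth and the bound $f_r(n)\le f_2(n)$.

\medskip
\noindent\textbf{Notation.} Logarithms have base two. We write $|G|$ for the number of vertices of $G$, $\overline G$ for its complement, $[k]=\{1,\dots,k\}$, and $\Z_h$ for the integers modulo $h$. Partial orders are strict.

\section{Constructing unions of three or more comparability graphs}\label{sec:more}

In this section we prove Theorem~\ref{thm:more}. The proof is independent of that of Theorem~\ref{thm:main}. We give it first because it shows, in a simpler setting, how labels control independent sets and where a logarithm is lost. The next lemma extends the construction of Kor\'andi and Tomon \cite{KT} from two directions in the plane to $r$ directions. For $r=2$, the graph $\overline H$ below is a close variant of theirs.

\begin{lem}\label{lem:lines}
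Let $r,h\ge2$ be integers. There is a graph $H$ on $h^{2r-1}$ vertices such that $H$ and $\overline H$ are both unions of $r$ comparability graphs, $\omega(H)\le rh$ and $\alpha(H)\le 3r^2h^{r-1}\log h$.
\end{lem}

\begin{proof}
Let $k=h^{r-1}$, and call the points of $[k]^2$ \emph{cells}. For $j\in[r]$, a \emph{$j$-line} is a line of slope $j$ that contains a cell. The function $y-jx$ takes at most $(j+1)k$ values on $[k]^2$, so there are at most $2r^2k$ such lines in total.

For every cell $p$ and every $j\in[r]$, choose $c_j(p)\in\Z_h$ uniformly and independently. The vertex set of $H$ is $[k]^2\times\Z_h$. We say that the vertex $(p,z)$ lies in the cell $p$ and has \emph{$j$-label} $z+c_j(p)$. Let $H_j$ join two vertices if they lie on the same $j$-line and have different $j$-labels, and let $H$ be the union of $H_1,\dots,H_r$. Each $H_j$ is a disjoint union of complete multipartite graphs, so it is a comparability graph.

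Two distinct vertices in the same cell are always adjacent, and two distinct cells lie on at most one common line. It follows that two vertices on a common $j$-line are adjacent in $H$ if and only if their $j$-labels differ. Thus a clique has at most $h$ vertices on each of our lines. A clique is covered by the $r$ lines through any one of its vertices, and so $\omega(H)\le rh$.

\begin{claim}
The graph $\overline H$ is a union of $r$ comparability graphs.
\end{claim}

\begin{proof}
Let $d_j=(1,j)$ for $j\in[r]$, and let $d_{r+1}=-d_1$. For $j\in[r]$, consider the half-open sector
\[
C_j=\{\lambda d_j+\mu d_{j+1}:\lambda>0,\ \mu\ge0\}.
\]
The $2r$ sets $\pm C_j$ partition $\mathbb R^2\setminus\{0\}$. The only vectors in $C_j$ whose slope belongs to $[r]$ are the positive multiples of $d_j$.

For vertices $u,u'$ in cells $p,p'$, write $u<_ju'$ if $p'-p\in C_j$ and $uu'\notin E(H)$. Every edge of $\overline H$ joins different cells, so its ends are related by some $<_j$. It remains to check transitivity. Let $u<_ju'<_ju''$ lie in cells $p,p',p''$. Since $C_j$ is closed under addition, $p''-p\in C_j$. If $p''-p$ is not a multiple of $d_j$, then $u$ and $u''$ share none of our lines, and so $uu''\notin E(H)$. If it is a multiple of $d_j$, then so are $p'-p$ and $p''-p'$. In this case the three vertices lie on one $j$-line and have the same $j$-label, so again $uu''\notin E(H)$.
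\end{proof}

\begin{claim}
With positive probability, $\alpha(H)\le 3r^2k\log h$.
\end{claim}

\begin{proof}
Let $\varphi$ assign an element of $\Z_h$ to each of our lines, and let $\ell_j(p)$ denote the $j$-line through $p$. Let $X_\varphi$ be the number of cells $p$ for which $\varphi(\ell_j(p))-c_j(p)$ is the same for all $j\in[r]$. An independent set $I$ has at most one vertex in each cell, and its vertices on any $j$-line have a common $j$-label. Taking $\varphi$ to record these labels, with arbitrary values on lines that miss $I$, we get $|I|\le X_\varphi$.

For a fixed $\varphi$, the cells are counted by $X_\varphi$ independently, each with probability $h^{1-r}=1/k$. Therefore
\[
\E\, 2^{\alpha(H)}\le\sum_\varphi \E\, 2^{X_\varphi}\le h^{2r^2k}\,(1+1/k)^{k^2}\le 2^{2r^2k\log h+2k}\le 2^{3r^2k\log h},
\]
and the claim follows.
\end{proof}

Since $|H|=k^2h=h^{2r-1}$, this proves the lemma.
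\end{proof}

For $r\ge3$, the independent sets of $H$ are much larger than its cliques. We balance the two by taking a lexicographic product with the complement.

\begin{proof}[Proof of Theorem~\ref{thm:more}]
Let $n\ge2$ and $h=\lceil n^{1/(4r-2)}\rceil$, and take $H$ from Lemma~\ref{lem:lines}. Let $F$ be the graph on $V(H)\times V(H)$ in which $(u,v)$ and $(u',v')$ are adjacent if $uu'\in E(H)$, or if $u=u'$ and $vv'\in E(\overline H)$.

Suppose that $H$ arises from the partial orders $\prec_1,\dots,\prec_r$ and $\overline H$ from $<_1,\dots,<_r$. For each $j$, we get a partial order on $V(F)$ by placing $(u,v)$ below $(u',v')$ if $u\prec_ju'$, or if $u=u'$ and $v<_jv'$. The union of the $r$ resulting comparability graphs is $F$. Moreover, $\omega(F)=\omega(H)\omega(\overline H)$ and $\alpha(F)=\alpha(H)\alpha(\overline H)$, so
\[
\hom(F)=\omega(H)\alpha(H)\le 3r^3h^r\log h=O\big(n^{r/(4r-2)}\log n\big).
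\]
As $|F|=h^{4r-2}\ge n$, we may take any induced subgraph of $F$ on $n$ vertices.
\end{proof}

\section{Constructing an optimal union of two cographs}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:off}.

\subsection{Preliminaries}

It is immediate from the definition that complements and induced subgraphs of cographs are cographs. Also, the class of unions of two cographs is closed under induced subgraphs, disjoint unions and complete joins. We need two further standard facts. The first describes cographs in terms of words.

\begin{lem}\label{lem:words}
Suppose that each vertex is assigned a word of length $m$, and that some of the $m$ positions are marked. Join two vertices if their words are different and the first position in which they differ is marked. Then the resulting graph is a cograph.
\end{lem}

\begin{proof}
We use induction on $m$. If $m=0$, the graph has no edges. Otherwise, partition the vertices according to their first letter. Each part induces a cograph by induction. The whole graph is the complete join of these parts if the first position is marked, and their disjoint union if it is not.
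\end{proof}

The second will allow us to apply \eqref{eq:product} to the complement.

\begin{lem}\label{lem:complement}
If $G$ is the union of two cographs, then $\overline G$ is the union of two edge-disjoint comparability graphs.
\end{lem}

\begin{proof}
Let $G$ be the union of cographs $G_1$ and $G_2$. Each $\overline{G_i}$ is a cograph, and so it is the comparability graph of a partial order $<_i$. Two vertices are adjacent in $\overline G$ exactly when they are comparable in both $<_1$ and $<_2$. Such a pair is comparable in exactly one of the partial orders $\{(u,v):u<_1v,\ u<_2v\}$ and $\{(u,v):u<_1v,\ v<_2u\}$, and no other pair is comparable in either.
\end{proof}

Our independent sets will be bounded by the populations of a subcritical branching process. The next lemma gives the exponential moment we need. It is important that, at every height, $\E\,2^X-1$ is within an absolute constant factor of $\E X$.

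\begin{lem}\label{lem:branching}
Consider a rooted tree whose leaves all have depth $L$ and whose other nodes all have four children. Declare each node, including the root, to be open with probability $1/8$, independently. Let $X$ be the number of root-to-leaf paths all of whose nodes are open. Then
\[
\E\,2^X\le 1+\frac1{4(2^L+1)}.
\]
\end{lem}

\begin{proof}
Write $\E\,2^X=1+\delta_L$. We have $\delta_0=1/8$, as required. Suppose that the bound holds for $L$, so that in particular $\delta_L\le1/8$. In the tree of height $L+1$, the count is zero if the root is not open. Otherwise it is a sum of four independent copies of the count for height $L$. Hence
\[
\delta_{L+1}=\frac{(1+\delta_L)^4-1}{8}
=\frac{\delta_L}{2}\Big(1+\frac32\delta_L+\delta_L^2+\frac14\delta_L^3\Big)
\le\frac{\delta_L}{2}(1+2\delta_L)\le\frac{\delta_L}{2(1-2\delta_L)}.
\]
Taking reciprocals gives $1/\delta_{L+1}\ge 2/\delta_L-4\ge 8(2^L+1)-4=4(2^{L+1}+1)$.
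\end{proof}

\subsection{Proof of the main theorem}

We prove the following more precise statement, and deduce Theorem~\ref{thm:main} from it afterwards.

\begin{thm}\label{thm:precise}
Let $L\ge0$ and $N\ge1$ be integers, and put $a=8^{L+1}$ and $b=2^LN$. There is a union $G$ of two cographs with
\[
|G|=ab^2,\qquad \omega(G)\le a,\qquad \alpha(G)\le 12b+\frac{3b^2}{a}.
\]
\end{thm}

\begin{proof}
Let $T$ be a forest consisting of $N$ complete binary trees, with roots at depth $0$ and leaves at depth $L$. It has $b$ leaves and fewer than $2b$ nodes. For a leaf $x$ and $0\le i\le L$, let $x_i$ denote the ancestor of $x$ at depth $i$, so that $x_L=x$. Note that if $x_i=x_i'$, then $x_j=x_j'$ for all $j\le i$.

For every ordered pair $(\sigma,\tau)$ of nodes of the same depth, choose $c(\sigma,\tau)\in\Z_8$ uniformly and independently. The vertices of $G$ are all triples $(x,y,z)$, where $x$ and $y$ are leaves of $T$ and $z=(z_0,\dots,z_L)\in\Z_8^{L+1}$. There are $ab^2$ of them. To each vertex we attach a second sequence $w=(w_0,\dots,w_L)\in\Z_8^{L+1}$, defined by
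\begin{equation}\label{eq:link}
w_i-z_i=c(x_i,y_i)\qquad\text{for } 0\le i\le L.
\end{equation}
We think of $x$ and $y$ as the row and the column of the vertex, and of $z$ and $w$ as its row label and column label. The pair $(x,y)$ is its \emph{cell}.

Consider two vertices with data $x,y,z,w$ and $x',y',z',w'$. We join them
\begin{itemize}
\item in $G_1$ if there is an $i$ with $x_i=x_i'$ and $z_i\ne z_i'$, and
\item in $G_2$ if there is an $i$ with $y_i=y_i'$ and $w_i\ne w_i'$.
\end{itemize}
Let $G$ be the union of $G_1$ and $G_2$. The first two claims below hold for every choice of $c$.

\begin{claim}
Both $G_1$ and $G_2$ are cographs.
\end{claim}

\begin{proof}
Give each vertex the word $x_0,z_0,x_1,z_1,\dots,x_L,z_L$, and mark the positions of $z_0,\dots,z_L$. If the words of two vertices first differ at $z_i$, then the vertices are adjacent in $G_1$. Conversely, if $x_i=x_i'$ and $z_i\ne z_i'$, then the words agree in $x_0,\dots,x_i$, so they first differ in a marked position. Thus Lemma~\ref{lem:words} applies to $G_1$. For $G_2$ we use the words $y_0,w_0,\dots,y_L,w_L$.
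\end{proof}

We turn to the cliques. Each of $G_1$ and $G_2$ already has cliques of size $a$, so we must show that combining their edges gives no gain. The reason is \eqref{eq:link}: among vertices that share both $x_i$ and $y_i$, the digits $z_i$ and $w_i$ determine each other.

For integers $0\le p,q\le L+1$, call a set of vertices \emph{$(p,q)$-aligned} if all its members have the same $x_i$ and $z_i$ for every $i<p$, and the same $y_i$ and $w_i$ for every $i<q$.

\begin{claim}\label{cl:clique}
Every $(p,q)$-aligned clique $K$ of $G$ satisfies $|K|\le 8^{L+1-\max\{p,q\}}$.
\end{claim}

\begin{proof}
We use downward induction on $p+q$. Suppose first that $p=L+1$. Then all members of $K$ have the same $x$ and $z$, so $K$ spans no edge of $G_1$. If two of them have the same $y_i$, then they have the same $w_i$ by \eqref{eq:link}, so $K$ spans no edge of $G_2$ either. Hence $|K|\le1$. The case $q=L+1$ is symmetric.

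Now let $p,q\le L$. If two members of $K$ differ in $x_p$, then they can agree in $x_i$ only for $i<p$. For these $i$ they also agree in $z_i$, so they are not adjacent in $G_1$. Likewise, two members that differ in $y_q$ are not adjacent in $G_2$. Since $K$ is a clique, any two of its members therefore agree in $x_p$ or in $y_q$.

This forces one of $x_p$ and $y_q$ to be constant on $K$. Indeed, if $u,v\in K$ differ in $x_p$, then they have the same $y_q$. Any other member of $K$ differs from at least one of $u,v$ in $x_p$, so it has this value of $y_q$ too. The roles of $(x,z)$ and $(y,w)$ are symmetric, so we may assume that $x_p$ is constant on $K$.

If $p<q$, then $y_p$ and $w_p$ are also constant on $K$, and hence so is $z_p$ by \eqref{eq:link}. Thus $K$ is $(p+1,q)$-aligned. As $\max\{p+1,q\}=\max\{p,q\}$, we are done by induction.

If $p\ge q$, we split $K$ into at most eight cliques according to the value of $z_p$. Each of them is $(p+1,q)$-aligned, so by induction it has at most $8^{L-p}$ vertices. Hence $|K|\le 8^{L+1-p}$, as required.
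\end{proof}

Every set is $(0,0)$-aligned, so Claim~\ref{cl:clique} gives $\omega(G)\le a$. It remains to deal with independent sets, and this is where we use the randomness of $c$.

\begin{claim}
With positive probability, $\alpha(G)\le 12b+3b^2/a$.
\end{claim}

\begin{proof}
Let $\varphi,\psi:V(T)\to\Z_8$ be functions. Call a pair $(\sigma,\tau)$ of nodes of the same depth \emph{open} for $\varphi,\psi$ if $c(\sigma,\tau)=\psi(\tau)-\varphi(\sigma)$. Let $X_{\varphi,\psi}$ be the number of cells $(x,y)$ such that $(x_i,y_i)$ is open for every $0\le i\le L$.

Let $I$ be an independent set of $G$. Members of $I$ with the same $x_i$ have the same $z_i$, and members with the same $y_i$ have the same $w_i$. So there are functions $\varphi,\psi$ such that every member of $I$ satisfies $z_i=\varphi(x_i)$ and $w_i=\psi(y_i)$ for all $i$. In particular, $I$ has at most one vertex in each cell. By \eqref{eq:link}, every cell that meets $I$ is counted by $X_{\varphi,\psi}$. This shows that
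\begin{equation}\label{eq:alpha}
\alpha(G)\le\max_{\varphi,\psi}X_{\varphi,\psi}.
\end{equation}

Now fix $\varphi$ and $\psi$. The pairs of nodes of equal depth form a forest, in which the children of $(\sigma,\tau)$ are the four pairs consisting of a child of $\sigma$ and a child of $\tau$. This forest has $N^2$ trees of height $L$, and its leaves are the cells. Its nodes are open independently with probability $1/8$, and $X_{\varphi,\psi}$ counts its open root-to-leaf paths. Applying Lemma~\ref{lem:branching} to each tree, we get
\[
\E\,2^{X_{\varphi,\psi}}\le\Big(1+\frac1{4\cdot2^L}\Big)^{N^2}\le\exp\Big(\frac{N^2}{4\cdot 2^L}\Big)=\exp\Big(\frac{2b^2}{a}\Big)\le 2^{3b^2/a}.
\]
There are $8^{2|T|}\le 2^{12b}$ choices for $\varphi$ and $\psi$. Together with \eqref{eq:alpha}, this gives
\[
\E\,2^{\alpha(G)}\le\sum_{\varphi,\psi}\E\,2^{X_{\varphi,\psi}}\le 2^{12b+3b^2/a},
\]
and the claim follows.
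\end{proof}

Any choice of $c$ for which the last claim holds gives the desired graph.
\end{proof}

The two remaining theorems now follow by choosing parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound on $f_2(n)$ comes from \eqref{eq:product}. For the construction, put $m=n^{1/3}$. If $m\le4$, then $n\le16m$ and the edgeless graph works, so assume that $m>4$. Choose $L\ge0$ such that $a=8^{L+1}$ satisfies $2m<a\le16m$. Then $2^L=(a/8)^{1/3}\le(2m)^{1/3}\le m/2$. Let $b$ be the smallest multiple of $2^L$ with $b\ge\sqrt{n/a}$, so that
\[
b\le\sqrt{n/a}+2^L\le\frac{m}{\sqrt2}+\frac m2\le1.21m.
\]
Theorem~\ref{thm:precise} gives a union $G$ of two cographs on $ab^2\ge n$ vertices with $\omega(G)\le16m$ and
\[
\alpha(G)\le 12\cdot1.21m+\frac{3\cdot(1.21m)^2}{2m}<17m.
\]
Any induced subgraph of $G$ on $n$ vertices is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:off}]
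Suppose that $\omega(G)\le s$ and $\alpha(G)\le t$. If $G$ is a union of two perfect graphs, then $|G|\le s^2t$ by \eqref{eq:product}. If $G$ is a union of two cographs, then Lemma~\ref{lem:complement} lets us apply \eqref{eq:product} to $\overline G$ as well, which gives $|G|\le st^2$. This proves the upper bounds.

For the lower bounds, let $k=\min\{s,t\}$. By Theorem~\ref{thm:main}, there is a union $F$ of two cographs with $\hom(F)\le k$ and
\[
|F|=\max\big\{1,\lfloor (k/17)^3\rfloor\big\}\ge k^3/10^4.
\]
If $s\le t$, take the disjoint union of $\lfloor t/k\rfloor$ copies of $F$. Otherwise, take the complete join of $\lfloor s/k\rfloor$ copies. In both cases we obtain a union $G$ of two cographs with $\omega(G)\le s$, $\alpha(G)\le t$ and $|G|\ge stk/(2\cdot10^4)$.
\end{proof}

\section{Concluding remarks}

We have shown that $f_2(n)=\Theta(n^{1/3})$, which settles Problem~\ref{prob:KT}. In particular, improving the bound $n^{1/3}$ for half-lines from \cite{LMPT} by more than a constant factor requires more information than a cover of the disjointness graph by two comparability graphs.

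We have not tried to optimise the constant $17$. Our union bound spends a constant number of bits on every row and column, and we do not know whether some loss of this kind is necessary.

\begin{prob}
Is there a constant $c>1$ such that $f_2(n)\ge cn^{1/3}$ for all sufficiently large $n$?
\end{prob}

For $r\ge3$ the exponent of $f_r(n)$ remains unknown. Kor\'andi and Tomon \cite{KT} suggest that $f_3(n)\ge n^{1/4+\varepsilon}$ may hold for some $\varepsilon>0$. We do not resolve this, but Theorem~\ref{thm:more} shows that any such $\varepsilon$ is at most $1/20$. The exponent $r/(4r-2)$ is the correct one for $r=1$ and $r=2$, while the construction of Dumitrescu and T\'oth beats it for large $r$. This leads to the following question.

\begin{prob}
Is it true that $f_3(n)=n^{3/10+o(1)}$?
\end{prob}

\begin{thebibliography}{9}

\bibitem{CCCDKO}
W.~Cames van Batenburg, M.~Chudnovsky, L.~Cook, J.~Davies, S.~Kim and S.~Oum,
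\emph{On the chromatic number of the union of comparability graphs},
preprint, arXiv:2606.09415 (2026).

\bibitem{DT}
A.~Dumitrescu and G.~T\'oth,
\emph{Ramsey-type results for unions of comparability graphs},
Graphs Combin. \textbf{18} (2002), 245--251.

\bibitem{KT}
D.~Kor\'andi and I.~Tomon,
\emph{Improved Ramsey-type results for comparability graphs},
Combin. Probab. Comput. \textbf{29} (2020), 747--756.

\bibitem{LMPT}
D.~Larman, J.~Matou\v{s}ek, J.~Pach and J.~T\"or\H{o}csik,
\emph{A Ramsey-type result for convex sets},
Bull. London Math. Soc. \textbf{26} (1994), 132--136.

\end{thebibliography}

\end{document}
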